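\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\xb}{\overline{x}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\pf}{\mathrm{pf}}
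\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[$p$-adic monodromy of Ekedahl-Oort strata]
{$p$-adic monodromy of the Ekedahl-Oort strata in the universal
deformation of a Barsotti-Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the universal deformation in characteristic $p$ of a connected
Barsotti-Tate group. By work of Igusa, Tian, Strauch and Lau, the monodromy on
its Tate module is surjective over the ordinary locus and over the other
$p$-rank strata. We prove that it is surjective over every irreducible component
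of every Ekedahl-Oort stratum, with or without a principal polarization. Over
the strata defined by the $p^m$-torsion in the unpolarized deformation space,
the image is always open, but for odd $p$ surjectivity already fails when $m=2$.
Over the central streams, we also determine the joint local monodromy of all the
slopes, up to an explicitly bounded cyclic quotient of order prime to $p$,
whenever the special and generic Newton polygons meet only at their endpoints.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a Barsotti-Tate group over an algebraically closed
field $k$ of characteristic $p>0$. Let $\bS=\Spec(R)$ be its local moduli in
characteristic $p$, and $\bG$ the universal deformation over $\bS$. A point
$x\in\bS$ at which $\bG$ has \'etale rank $e$ gives a representation
\[
\rho_x:\Gal(\xb/x)\to\Aut_{\Z_p}(\rT_p(\bG,\xb))\simeq\GL_e(\Z_p).
\]
For the generic point of $\bS$, Igusa \cite{Ig} showed that $\rho_x$ is
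surjective when $G$ comes from a supersingular elliptic curve, and Tian
\cite{Ti} when $G$ is connected and HW-cyclic. Strauch \cite{St} in dimension
one, and Lau \cite{L1} in general, proved surjectivity for every connected $G$
and every generic point $x$ of a $p$-rank stratum. Lau's theorem is the
strongest result of this kind that we know of in the literature.

For the other slopes, Gross \cite{Gr} and Chai \cite{Ch} studied
one-dimensional groups, and Achter and Norman \cite{AN} constructed deformations
with large monodromy on a given slope of multiplicity one. Bhatnagar \cite{Bh}
compares inertia and decomposition groups along a trait with isoclinic
reduction. The \emph{global} monodromy of central leaves is known by Chai-Oort
\cite{CO}, van Hoften-Xiao \cite{HX} and Kret-Shin \cite{KS}. Global results
give only an upper bound for the monodromy near a boundary point.

\subsection{} In this paper we pass from the $p$-rank to all the invariants of
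the truncations $\bG(m)=\Ker(p^m)$. We also consider the \emph{polarized case}.
There $G$ is given with an isomorphism $G\simeq G^\vee$ inducing an alternating
form on its Dieudonn\'e module, and $\bS=\Spec(R)$ denotes the closed subscheme
of the local moduli over which this isomorphism lifts. Statements refer to the
unpolarized case unless we say otherwise.

Let $m\geq1$. We call $x\in\bS$ \emph{$m$-generic} if it has no proper
generization $x'$ such that $\bG_{x'}(m)$ and $\bG_x(m)$ become isomorphic over
a common extension of the $k$-fields $k(x')$ and $k(x)$. The $1$-generic points
are the generic points of the irreducible components of the Ekedahl-Oort strata
\cite{O1}. They include the generic points of the $p$-rank strata, of the
$a$-number strata and of their intersections. Our main result is the following.

\begin{thm}\label{thm-main}
If $G$ is connected and $x$ is $1$-generic, then $\rho_x$ is surjective. This
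holds for every $p$, both in the unpolarized and in the polarized case.
\end{thm}

By Serre-Tate theory, this means for the moduli space of principally polarized
abelian varieties that the Igusa tower over any Ekedahl-Oort stratum stays
irreducible on each branch through each point of $p$-rank zero. The
connectedness assumption can be removed as follows.

\begin{cor}\label{cor-main}
For arbitrary $G$ and $1$-generic $x$, the image of $\rho_x$ is the group of all
automorphisms of $\rT_p(\bG,\xb)$ that induce the identity on the quotient
$\rT_p(G)$.
\end{cor}

One may hope that \ref{thm-main} holds at every level $m$. This would cover all
loci defined by isomorphism invariants, central leaves included, because a
Barsotti-Tate group of given height is determined by a truncation of bounded
level \cite{O3}. It is true up to finite index, and false in general.

\begin{thm}\label{thm-level}
\emph{(i)} If $G$ is connected and $x$ is $m$-generic for some $m$, then the
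image of $\rho_x$ is open.

\emph{(ii)} Let $p>2$ and $e\geq1$. There are a connected $G$ and a $2$-generic
point $x$ of \'etale rank $e$ such that $\rho_x$ is not surjective.
\end{thm}

\subsection{} On one Ekedahl-Oort stratum for each Newton polygon, we can treat
all the slopes together. Let $H$ be a minimal Barsotti-Tate group over $k$
(cf.~\ref{minimal}). The locus where $\bG$ is geometrically isomorphic to $H$ is
called the \emph{central stream} of $H$; it is an Ekedahl-Oort stratum by
\cite{O2}. For each slope $\lambda$ of $H$, let $h_\lambda$ be its denominator,
$m_\lambda$ the number of simple factors of slope $\lambda$, and
$\mathcal O_\lambda$ the endomorphism ring of such a factor. This is the maximal
order of a division algebra, with residue field $\F_{p^{h_\lambda}}$, and
\[
\Aut(H)=\prod_\lambda\GL_{m_\lambda}(\mathcal O_\lambda).
\]
Let $\Aut(H)^1$ be the kernel of the product of the reduced norms. Let
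$\chi:\Aut(H)\to\prod_\lambda\F_{p^{h_\lambda}}^\times$ be given by the
determinants over the residue fields. If $x$ lies in the central stream, an
isomorphism $\bG_{\xb}\simeq H_{\xb}$ defines a homomorphism
$\Gal(\xb/x)\to\Aut(H)$. Its image $\Gamma_H$ lies in $\Aut(H)^1$
\eqref{lemma-det}.

\begin{thm}\label{thm-stream}
Let $x$ be a generic point of the central stream of $H$ in $\bS$. Assume that
the Newton polygons of $G$ and $H$ meet only at their endpoints, and put
$\delta=\gcd_\lambda h_\lambda$.

\emph{(i)} The group $\Gamma_H$ contains $\Aut(H)^1\cap\Ker\chi$, and it maps
onto each factor $\GL_{m_\lambda}(\mathcal O_\lambda)$.

\emph{(ii)} The quotient $\Aut(H)^1/\Gamma_H$ is cyclic, of order dividing
$(p^\delta-1)/(p-1)$. In particular $\Gamma_H=\Aut(H)^1$ if $\delta=1$.
\end{thm}

We do not compute the exact order of this quotient when $\delta>1$.

\subsection{} Lau's proof reduces to one-dimensional groups, which is possible
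because of the special shape of $\bG$ at the generic point of a $p$-rank
stratum. We use neither this reduction nor the one-dimensional case, and we need
no equations for the strata. We take one trait through $x$ and the closed point,
and we move its Frobenius in a family without changing the generic type. Since
$x$ is generic, the monodromy of any such family is contained in that of $x$.
Suitable families then give Kummer and Artin-Schreier equations with poles.

Several ingredients come from earlier work. Monodromy groups are built up from
their graded pieces in \cite{AN} and \cite[\S6]{Ti}, and Artin-Schreier
equations serve this purpose in \cite{AN}. The comparison of Ekedahl-Oort strata
with Schubert varieties is due to Ekedahl and van der Geer \cite{EG}. The
filtrations of Section 6 are those of Moy and Prasad, and Lemma \ref{lemma-conj}
is a variant of the conjugation theorem for fundamental alcoves of \cite{GHKR}.
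The boundary components of central streams were classified by Higuchi \cite{Hi};
we do not use this classification.

\subsection{} Section 2 sets up the families through a trait, and Section 3
computes the effect of a small perturbation. We prove \ref{thm-main} and
\ref{cor-main} in Section 4, and \ref{thm-level} in Section 5. Section 6 studies
minimal groups over a trait, and Section 7 deduces \ref{thm-stream}.

\subsection{Notations} We abbreviate Barsotti-Tate group to \emph{BT-group}. A
\emph{local base} is a normal complete noetherian local $k$-algebra $A$ with
algebraically closed residue field. We write $K_A$ for its fraction field,
$\Kb_A$ for an algebraic closure, and $\Ab$ for the integral closure of $A$ in
$\Kb_A$. The perfection of a ring $B$ is $B^{\pf}$, the Frobenius of
$W(B^{\pf})$ is $\sigma$, and $[b]$ is the Teichm\"uller lift of $b$.

A \emph{Dieudonn\'e module} over $A$ is a finite free $W(A^{\pf})$-module $M$
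with an injective $\sigma$-linear operator $F$ such that $pM\subset FM$; we put
$V=pF^{-1}$. We use the contravariant theory. For an $A$-algebra $B$ we put
$M_B=M\otimes W(B^{\pf})$. If $B$ is a domain containing $A$, then
\begin{equation}\label{eq-int}
M[1/p]\cap M_B=M.
\end{equation}

\section{Deformations inside a Stratum}

From now on, except in the proof of \ref{cor-main}, $G$ is connected and $x$ is
an $m$-generic point with prime ideal $\fp_x$. We assume that $x$ is not the
closed point, since otherwise there is nothing to prove. Sections 2 to 4 include
the polarized case.

\begin{defn}
A \emph{test trait} is a local base $O$ of dimension one, with fraction field
$K$, together with a local $k$-homomorphism $R\to O$ of kernel $\fp_x$ and a
$k(x)$-embedding $k(\xb)\to\Kb$.
\end{defn}

Test traits exist, because $R/\fp_x$ is dominated by a discrete valuation ring.
We freely replace $O$ by its normalization in a finite extension of $K$. We
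denote by $(M,F)$ the Dieudonn\'e module of $\bG_O$. The group
$T=(M_{\Kb})^{F=1}$ is dual to $\rT_p(\bG,\xb)$. We denote by $\Gamma$ the image
of $\Gal(\xb/x)$ in $\Aut(T)$.

\begin{defn}\label{defn-family}
A \emph{family} through $O$ consists of

(a) a local base $A$ with $O\subset A\subset K[[s_1,\dots,s_l]]$, such that
evaluation at $s=0$ maps $A$ to $O$;

(b) an operator $F'=u_1Fu_2$ on $M_A$, where $u_1,u_2$ are automorphisms of
$M_A$ equal to $1$ at $s=0$, and symplectic in the polarized case.

The family is \emph{admissible} if $(M_A,F')$ and $(M_A,F)$ have isomorphic
truncations of level $m$ over $\Kb_A$.
\end{defn}

For a family, we put $\Lambda=\Kb[[s_1,\dots,s_l]]^{\pf}$. We fix an algebraic
closure $\Omega$ of the fraction field of $\Lambda$, and take
$\Kb_A\subset\Omega$.

\begin{rem}\label{rem-family}
In the unpolarized case, every Dieudonn\'e module structure $F'$ on $M_A$ that
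equals $F$ at $s=0$ has the form (b). Indeed, the ranks of $F'$ and $V'$ modulo
$p$ are semicontinuous with constant sum, hence constant. So $V'M_A/pM_A$ and
$VM_A/pM_A$ are direct summands of $M_A/pM_A$, and they agree at $s=0$. Choose
$u_2$, equal to $1$ at $s=0$, with $u_2V'M_A=VM_A$. Then
$u_1=F'u_2^{-1}F^{-1}$ maps $pM_A$ onto itself.
\end{rem}

\begin{prop}\label{prop-approx}
Let $(A,F')$ be an admissible family, and $N\geq m$. For $j$ large there is a
local homomorphism $f:R\to A^{1/p^j}$ with the following properties.

\emph{(i)} At $s=0$, it is the given map $R\to O$.

\emph{(ii)} The Dieudonn\'e module of $f^*\bG$ is identified with $(M_A,wF')$,
compatibly with \emph{(i)}, where $w\equiv1\bmod p^N$ and $w=1$ at $s=0$.

\emph{(iii)} Its kernel is $\fp_x$, and it extends to an embedding
$k(\xb)\to\Lambda$ that lifts the given embedding $k(\xb)\to\Kb$.
\end{prop}

\begin{proof}
We use Lau's functor from BT-groups to displays. It commutes with base change
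and duality, gives the covariant Dieudonn\'e module over a perfect ring, and is
an equivalence between infinitesimal BT-groups and nilpotent displays
(\cite[Theorems C, D and \S2]{L2}; see also \cite{Zi}). In particular
$M=M_0\otimes W(O^{\pf})$, where $M_0$ is the $W(O)$-dual of the module of the
display of $\bG_O$. Let $\sG$ be the smooth group $\GL(M_0)$, or $\Sp(M_0)$ in
the polarized case.

After conjugating by $u_2$, we have $F'=uF$. For $j$ large, the class of $u$
modulo $p^N$ lies in $\sG(W_N(A^{1/p^j}))$. Lift it to
$u'\in\sG(W(A^{1/p^j}))$. Dividing by its value at $s=0$, we may assume that
$u'=1$ at $s=0$. Now compose the structure maps of the display of
$\bG_O\otimes A^{1/p^j}$ with the contragredient of $u'$. The result is a
display, self-dual in the polarized case. It is nilpotent modulo each power of
the maximal ideal, because $G$ is connected. By the equivalence above and
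algebraization \cite[2.4.4]{dJ}, it comes from a (polarized) BT-group over
$A^{1/p^j}$ that restricts to $\bG_O\otimes O^{1/p^j}$ at $s=0$. Its classifying
map $f$ satisfies (i) and (ii).

By (i), $\Ker f$ is a generization of $x$. By (ii) and admissibility, it has the
same geometric truncation of level $m$ as $x$. Since $x$ is $m$-generic,
$\Ker f=\fp_x$. Thus $f$ maps $k(x)$ into $\Lambda$. The extension to $k(\xb)$
exists because $\Lambda$ is perfect and strictly henselian.
\end{proof}

\subsection{}\label{lifts} Let $(A,F')$ be admissible. By Hensel's lemma, each
$v\in T$ lifts uniquely to a vector $v'\in M_\Lambda$ fixed by $F'$. The
\'etale rank of $(M_\Omega,F')$ is the rank of $T$, so these lifts are all the
$F'$-fixed vectors of $M_\Omega$. They are defined over $\Kb_A$. In this way the
Galois group of $K_A$ acts on $T$.

\begin{cor}\label{cor-family}
This action factors through $\Gamma$.
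\end{cor}

\begin{proof}
By \ref{prop-approx}(iii), this is true for $wF'$ in place of $F'$. The two
actions agree modulo $p^N$, the integer $N$ is arbitrary, and $\Gamma$ is
closed.
\end{proof}

\begin{lemma}\label{lemma-det}
Let $H$ be any BT-group over $k$ with $\bG_{\xb}\simeq H_{\xb}$. The image of
$\Gal(\xb/x)\to\Aut(H_{\xb})=\Aut(H)$ acts with determinant $1$ on the
Dieudonn\'e module of $H$.
\end{lemma}

\begin{proof}
The ring $(R/\fp_x)^{\pf}$ is strictly henselian. So the top exterior power of
the Dieudonn\'e module of $\bG$ over it has a basis $\varpi$ with
$F\varpi=p^{\dim G}\varpi$. This basis is Galois invariant.
\end{proof}

\section{Monodromy of a Small Perturbation}

\begin{lemma}\label{lemma-AS}
Let $A$ be a local base, $\Omega$ an algebraically closed field containing
$A[[s]]$, and $\nu\geq1$. Let $c\in W(\Kb_A)$ and $z\in W(\Omega)$ satisfy
\[
z-\sigma z\equiv[s]c\mod p^\nu.
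\]
If $z\bmod p^\nu$ is fixed by $\Aut(\Omega/\Kb_A\cdot K_{A[[s]]})$, then
$c\in W(\Ab)+p^\nu W(\Kb_A)$.
\end{lemma}

\begin{proof}
Write $c=\sum p^i[c_i]$, and suppose that $j<\nu$ is the first index with
$c_j\notin\Ab$. After a finite extension of $A$, we may assume that
$c_0,\dots,c_j\in K_A$ and that $z\bmod p^\nu$ is defined over
$K_{A[[s]]}^{\pf}$. Since $A[[s]]$ is strictly henselian,
$\sum_{i<j}p^i[sc_i]=z_0-\sigma z_0$ for some $z_0\in W(A[[s]])$. Then $z-z_0$
is congruent to an integer modulo $p^j$. Looking modulo $p^{j+1}$, we get a
solution of
\[
\zeta-\zeta^p=sc_j
\]
in $K_{A[[s]]}^{\pf}$. The equation is separable, so $\zeta\in K_{A[[s]]}$.

Let $\mathfrak q$ be a prime of height one of $A$ at which $c_j$ has a pole, and
let $\ord$ be the valuation at $\mathfrak qA[[s]]$. Then
$\ord\zeta=\ord(c_j)/p>\ord c_j$. But $\partial\zeta/\partial s=c_j$, and
$\partial/\partial s$ does not lower $\ord$. This is a contradiction.
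\end{proof}

\subsection{} Let $(A,F')$ be an admissible family. The module $M_{\Kb_A}$ is
the direct sum of $T\otimes W(\Kb_A)$, embedded as in \ref{lifts}, and of a
submodule on which $F'$ is topologically nilpotent. Let $\pi$ be the projection
on the first summand. We extend each $\psi\in\End(T)$ to $M_{\Kb_A}$ by zero on
the second summand.

\begin{prop}\label{prop-pert}
Let $\nu\geq 1$ and $n\geq\max(m,\nu)$. Let $\psi\in\End(T)$ satisfy
\[
\tr(\psi(\gamma-1))\equiv0\bmod p^{n+\nu}\quad\text{for all }
\gamma\in\Gamma\cap(1+p^n\End(T)).
\]
Then $\tr(\psi Y)\in W(\Ab)+p^\nu W(\Kb_A)$ for every $Y\in\End(M_A)$. In the
polarized case, this holds for every $Y$ of the form $\langle a,\cdot\,\rangle a$
with $a\in M_A$.
\end{prop}

\begin{proof}
Let $s$ be a new variable. Then $(A[[s]],(1+p^n[s]Y)F')$ is an admissible
family. For this family the lift of $v\in T$ is $v'+p^nv_1$, with
$v_1-F'v_1\equiv[s]Yv'\bmod p^\nu$. Define $X\in\End(T)\otimes W(\Omega)$ by
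$Xv=\pi(v_1)$. Then $z=\tr(\psi X)$ satisfies
$z-\sigma z\equiv[s]\tr(\psi Y)\bmod p^\nu$. An automorphism $\tau$ of $\Omega$
over $\Kb_A\cdot K_{A[[s]]}$ acts on $T$ by
\[
(1+p^nX)^{-1}(1+p^n\tau X)\equiv1+p^n(\tau X-X)\mod p^{n+\nu}.
\]
This element lies in $\Gamma$ by \ref{cor-family}. Hence
$\tau z\equiv z\bmod p^\nu$, and \ref{lemma-AS} applies.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\subsection{}\label{flags} In this section $m=1$, and $T$ has rank $e\geq1$. Fix
a test trait $O$. Put $D=M/pM$ and $\omega=\Ker F=VD$; this is a direct summand
of $D$ of rank $d=\dim G$.

The \emph{canonical filtration} of $D_{\Kb}$ is the smallest set of subspaces
that contains $0$ and $D_{\Kb}$ and is stable under $F$ and $V^{-1}$. It is
totally ordered, and self-dual in the polarized case. Its smallest nonzero
member is $T/pT\otimes\Kb$. By the classification of Kraft and Oort, the
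dimensions of its members, together with the action of $F$ and $V^{-1}$ on the
set of members, determine $D_{\Kb}$ up to isomorphism \cite{O1,Mo}.

Let $v_1,\dots,v_e$ be \emph{any} basis of $T/pT$. Choose a complete flag $\cF$
of $D_{\Kb}$ that refines the canonical filtration, is self-dual in the
polarized case, and has $\cF_j=\langle v_1,\dots,v_j\rangle$ for $j\leq e$. The
subspaces $\cF_i\cap\omega$ and $\cF_i+\omega$ form a second complete flag
$\cF'$, also self-dual in the polarized case, and $\cF'_{d+j}=\cF_j+\omega$ for
$0\leq j\leq e$. After enlarging $O$, all these objects are defined over $K$. We
regard $D$ as an $O$-module, and we extend $\cF$ and $\cF'$ to flags of direct
summands over $O$. Let $\sG$ be $\GL(D)$ or $\Sp(D)$, and let $B,B'$ be the
stabilizers of $\cF,\cF'$.

Let $u=b'b\in B'B$ be a point with values in an algebraically closed extension
of $K$. Since $b'$ preserves $\omega$, $\cF_i+\omega$ and $\cF_i\cap\omega$, we
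have
\begin{equation}\label{eq-type}
F(u\cF_i)=F(\cF_i),\qquad V^{-1}(u\cF_i)=V^{-1}(\cF_i).
\end{equation}
So $(Fu,u^{-1}V)$ has the same canonical filtration as $(F,V)$, with the same
action on its members. The two pairs therefore have the same isomorphism type.

\subsection{} Let $Z\subset\sG$ be the schematic closure of $B'_KB_K$. On $Z$ we
have $u\cF_j\subset\cF'_{d+j}$ for $j\leq e$. The induced maps
\[
\beta_j:\cF_j/\cF_{j-1}\to\cF'_{d+j}/\cF'_{d+j-1}\qquad(1\leq j\leq e)
\]
become regular functions on $Z$ once bases are chosen. Both flags can be moved
to the standard one by elements of $\sG(O)$. After these translations, $Z$ and
the $\beta_j$ are defined over the residue field of $O$, and $Z$ is the closure
of a Bruhat cell. In particular $Z$ is normal \cite[3.2.2]{BK}.

The unit section lies in $Z$, and its generic point lies in the smooth open
subset $B'_KB_K$. Let $A$ be the completed local ring of $Z$ at the closed point
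of this section. By excellence it is a local base. It embeds in the completed
local ring $K[[s_1,\dots,s_l]]$ of $Z_K$ at $1$. Lift the tautological point
$u\in\sG(A)$ to a (symplectic) automorphism of $M_A$ equal to $1$ at $s=0$. By
\eqref{eq-type}, $F'=Fu$ is an admissible family.

The operator $F$ maps $D/\omega$ bijectively onto a direct summand of $D$, over
$O^{\pf}$. Hence it maps $\cF'_{d+j}$ onto $\cF_j$ for $j\leq e$. Let
$w_1,\dots,w_e$ be a basis of $\cF_e$ over $O$ adapted to $\cF$, and let $v'_j$
be the lift \eqref{lifts} of $v_j$. Modulo $\cF_{j-1}$, we have
\begin{equation}\label{eq-theta}
F'w_j\equiv b_jw_j,\quad v'_j\equiv\theta_jw_j,\qquad\text{where }
b_j\in O^\times\beta_j^p\ \text{ and }\ \theta_j^{1-p}=b_j.
\end{equation}
Since $G$ is connected, $F'$ is nilpotent at the closed point. So no $\beta_j$
is a unit of $A$.

\begin{lemma}\label{lemma-divisor}
There is a prime $\fp$ of height one of $A$ with $\ord_\fp\beta_e=1$ and
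$\ord_\fp\beta_j=0$ for $j<e$.
\end{lemma}

\begin{proof}
Let $\fp$ be minimal over $(\beta_e)$. It lies over a component of the divisor
of $\beta_e$ on $Z$, with ramification index $1$ by excellence. This component
is flat over $O$, so we may compute the orders on $Z_K$.

Choose a split maximal torus in $B_K\cap B'_K$, and let $\eps_i$ be its
character on $\cF_i/\cF_{i-1}$. Let $\Phi$ be the set of roots of $B$ that are
not roots of $B'$. Its elements are the $\eps_i-\eps_{i'}$ with $i<i'$ such that
$\omega$ contains the line of weight $\eps_{i'}$ but not the line of weight
$\eps_i$. The components of $Z_K\setminus B'B$ are the closures of the sets
$B's_\alpha B$, for those $\alpha\in\Phi$ such that the chamber $s_\alpha B$ is
at distance $|\Phi|-1$ from the chamber $B'$. The function $\beta_j$ is an
eigenfunction of weight $\eps_j$ for $B'\times B$. By Chevalley's formula
\cite{Che}, its order along $B's_\alpha B$ is
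$\langle\eps_j,\alpha^\vee\rangle$.

For $j\leq e$, the line of weight $\eps_j$ is not in $\omega$. So this order is
$0$ or $1$. It equals $1$ for two indices $i\neq j$ with $i,j\leq e$ only if
$\sG$ is symplectic and $\alpha=\eps_i+\eps_j$. In that case $2\eps_i$ and
$2\eps_j$ also belong to $\Phi$. A minimal gallery from $B'$ to $B$ crosses one
of their walls before the wall of $\alpha$, and the other one after it. These
two walls are exchanged by $s_\alpha$. Folding the gallery along the wall of
$\alpha$, we get a gallery of length $|\Phi|-1$ from $B'$ to $s_\alpha B$ that
crosses one wall twice. It is not minimal, so this $\alpha$ gives no component.
\end{proof}

\begin{prop}\label{prop-modp}
The group $\Gamma$ maps onto $\Aut(T/pT)$.
\end{prop}

\begin{proof}
The Galois group of $K_A$ acts on $\det(T/pT)$ through its action on
$\prod\theta_j$, which is a $(p-1)$-th root of $\prod b_j^{-1}$. This last
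element has order $-p$ at $\fp$. By \ref{cor-family}, the determinant maps
$\Gamma$ onto $\F_p^\times$.

Assume $e\geq2$, and let $s$ be a new variable. A root subgroup of $B$ provides
$u'\in B(O[[s]])$, equal to $1$ at $s=0$, that fixes $w_1,\dots,w_{e-1}$ and
sends $w_e$ to $w_e+sw_1$. Lift it to $M_{A[[s]]}$ as before. The family
$(A[[s]],u'F')$ is admissible, because $u'Fu$ is conjugate to $Fuu'$ and $uu'$
lies generically in $B'B$. Modulo $p$, its fixed vectors have the basis
\[
v'_1,\ \dots,\ v'_{e-1},\ v'_e+zv'_1,\qquad\text{where }
z-z^p=s\,\theta_e/\theta_1.
\]
The element $(\theta_e/\theta_1)^{p-1}=b_1/b_e$ has a pole at $\fp$. By
\ref{lemma-AS} and \ref{cor-family}, the image of $\Gamma$ contains the
transvection that sends $v_e$ to $v_e+v_1$ and fixes the other $v_j$. The basis
$(v_j)$ was arbitrary, so the image contains $\SL(T/pT)$.
\end{proof}

\begin{lemma}\label{lemma-pole}
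Let $v_1^*,\dots,v_e^*$ be the linear forms on $D_{\Kb_A}$ that are dual to the
$v'_j$ and vanish on $\Ker\pi$. There are $a\in D_{A^{\pf}}$ and a linear form
$\xi$ on $D_{A^{\pf}}$, zero on $\cF_{e-1}$, such that
$\xi(v'_e)\,v_e^*(a)\notin\Ab$. In the polarized case we can take
$\xi=\langle a,\cdot\,\rangle$.
\end{lemma}

\begin{proof}
Suppose that $F'a=w_e$, $\xi(\cF_{e-1})=0$ and $\xi(w_e)=1$. Then
$\xi(v'_e)=\theta_e$ and $v_e^*(a)^p=v_e^*(w_e)=\theta_e^{-1}$. Hence
\begin{equation}\label{eq-pole}
\bigl(\xi(v'_e)\,v_e^*(a)\bigr)^p=b_e^{-1}.
\end{equation}
Such $a$ and $\xi$ exist, because $\cF_e$ is a direct summand contained in the
image of $F'$. This settles the unpolarized case.

In the polarized case, let $\mathcal V$ be a valuation ring of $\Kb_A$ above
$A_\fp$. By \ref{lemma-divisor}, $F'$ is bijective on
$\cF_{e-1}\otimes\mathcal V$. So the Lagrangian summand $\Ker F'$ meets
$\cF_{e-1}$ trivially over the residue field of $\mathcal V$. Taking
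orthogonals, we get $D_{\mathcal V}=\Ker F'+\cF_{e-1}^\perp$. Therefore
$\cF_{e-1}^\perp\otimes\mathcal V$ contains a vector $a_1$ with $F'a_1=w_e$. It
also contains a vector $a_2$ with $\langle a_2,w_e\rangle=1$. By
\eqref{eq-pole}, $\langle a_2,v'_e\rangle\,v_e^*(a_1)\notin\mathcal V$.

Let $a$ be a general $k$-linear combination of an $O$-basis of
$\cF_{e-1}^\perp$. Since $k$ is infinite, both linear forms
$\langle\,\cdot\,,v'_e\rangle$ and $v_e^*$ attain at $a$ their minimal valuation
on $\cF_{e-1}^\perp\otimes\mathcal V$. This $a$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}} For $n\geq1$, let
$\mathfrak g_n\subset\End(T/pT)$ be the group of classes of the elements
$(\gamma-1)/p^n$, where $\gamma\in\Gamma$ and $\gamma\equiv1\bmod p^n$. Let
$\mathfrak a$ be its orthogonal for the trace form. Since $\Gamma$ is closed, it
suffices by \ref{prop-modp} to show that $\mathfrak a=0$.

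Apply \ref{prop-pert} with $\nu=1$ to a lift $Y$ of $\xi(\cdot)a$, where $a$ and
$\xi$ are given by \ref{lemma-pole}. For $\psi=(\psi_{ij})\in\mathfrak a$, it
gives
\[
\xi(v'_e)\sum_j\psi_{ej}\,v_j^*(a)\in\Ab.
\]
So no element of $\mathfrak a$ has last row $(0,\dots,0,c)$ with $c\neq0$. This
finishes the case $e=1$.

Let $e\geq2$. By \ref{prop-modp}, $\mathfrak a$ is stable under conjugation by
$\GL_e(\F_p)$. If $\mathfrak a\neq0$, it contains a nonzero element fixed by the
$p$-group of unipotent upper triangular matrices. Such an element is
$c+c'E_{1e}$, and $c=0$ by the above. Then $\mathfrak a$ contains all nilpotent
matrices of rank one. Their span contains $E_{ee}-E_{11}$, which is a
contradiction. \qed

\subsection{Proof of Corollary \ref{cor-main}} Write
$G=G^\circ\times(\Q_p/\Z_p)^r$, and let $\bG^\circ$ be the universal deformation
of $G^\circ$ over $R^\circ$. Extensions of $\Q_p/\Z_p$ by a formal BT-group over
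an artinian local ring are classified by the points of that formal group. So
$R=R^\circ[[\xi]]$, where $\xi=(\xi_1,\dots,\xi_r)$ is the universal $r$-tuple
of points of the formal group of $\bG^\circ$. The fibre of
$\bG(n)\to(\Z/p^n)^r$ over the $i$-th generator is $[p^n]^{-1}(\xi_i)$.

The geometric type of $\bG_x(1)$ is equivalent to that of
$\bG^\circ_{x^\circ}(1)$, where $x^\circ$ is the image of $x$ in
$\Spec(R^\circ)$. Hence $x^\circ$ is $1$-generic, and
$\fp_x=\fp_{x^\circ}R$. By \ref{thm-main}, the Galois group of $x$ maps onto
$\Aut(\rT_p(\bG^\circ,\xb))$, because $k(x^\circ)$ is algebraically closed in
$k(x)$.

Let $A$ be any domain that is a finite extension of $R^\circ/\fp_{x^\circ}$.
Over $A[[\xi]]$, the product of the $r$ fibres above is $\Spec A[[\zeta]]$ with
$\xi=[p^n]\zeta$, and this scheme is irreducible. So the Galois group of
$\overline{k(x^\circ)}\cdot k(x)$ permutes transitively the liftings of the $r$
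generators. The image of $\rho_x$ therefore contains
$\Hom(\Z_p^r,\rT_p(\bG^\circ,\xb))$. It clearly acts trivially on $\Z_p^r$. \qed

\section{Proof of Theorem \ref{thm-level}}

\subsection{Proof of (i)} Fix a test trait $O$, and use the constant family
$(O,F)$. Suppose that $\psi\in\End(T)$ preserves $M_{\Ob}$. Since $F$ is
bijective on $T\otimes W(\Kb)$, \eqref{eq-int} gives
$F^{-j}\psi M_{\Ob}\subset M_{\Ob}$ for all $j\geq0$. As $G$ is connected, we
have $\bigcap_jF^j(M_{\Ob}/pM_{\Ob})=0$. Hence $\psi\in p\End(T)$.

The set $\End(T)\setminus p\End(T)$ is compact. So there is a $\nu\geq1$ such
that none of its elements preserves $M_{\Ob}$ modulo $p^\nu$. Let
$n\geq\max(m,\nu)$. The classes of $(\gamma-1)/p^n$, for $\gamma\in\Gamma$ with
$\gamma\equiv1\bmod p^n$, form a subgroup of $\End(T/p^\nu T)$. By
\ref{prop-pert}, its orthogonal lies in $p\End(T/p^\nu T)$. So the subgroup
contains $p^{\nu-1}\End(T/p^\nu T)$. This holds for all such $n$, and $\Gamma$
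is closed. Therefore $\Gamma\supset1+p^{n+\nu-1}\End(T)$. \qed

\subsection{Proof of (ii)} Let $E$ be the connected BT-group of dimension $1$
and height $2$, and let $M_1$ be the Dieudonn\'e module of $E^2$. The operator
$p^{-1}F^2$ defines an $\F_{p^2}$-structure on the plane $M_1/FM_1$. Choose a
line in this plane that is not defined over $\F_{p^4}$. Its inverse image
$M_0\subset M_1$ is the Dieudonn\'e module of a quotient $H_0=E^2/\alpha_p$.

We have $M_1=M_0+p^{-1}F^2M_0$, so every automorphism of $M_0$ preserves $M_1$.
Its image in $\GL_2(\F_{p^2})$ fixes our line, and is therefore a scalar $a$.
Its determinant on $M_0$ is then congruent to $(a^{p+1})^2$ modulo $p$, which is
a square in $\F_p^\times$.

Put $H=H_0\times(\Q_p/\Z_p)^e$. The one-dimensional formal group of height $e+2$
has a deformation over $k[[t]]$ of generic \'etale rank $e$. Its product with
$E$ has geometric generic fibre $E^2\times(\Q_p/\Z_p)^e$. Over a finite
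extension of $k[[t]]$, divide this product by the schematic closure of the
subgroup $\alpha_p$ above. We obtain a BT-group with geometric generic fibre $H$
and with a connected closed fibre $G$.

For this $G$, the set of points of $\bS$ where $\bG(2)$ is geometrically
isomorphic to $H(2)$ is not empty. Let $x$ be maximal in it for generization;
then $x$ is $2$-generic. A supersingular BT-group of dimension $2$ is determined
by its truncation of level $2$ \cite{NV}, so $\bG_{\xb}\simeq H_{\xb}$. By
\ref{lemma-det}, every value of $\det\rho_x$ is a square modulo $p$. \qed

\section{Minimal Barsotti-Tate Groups over a Trait}

\subsection{}\label{minimal} In Sections 6 and 7 we keep the assumptions of
\ref{thm-stream}. They imply that $G$ is connected, that $H$ has at least two
slopes, and that $x$ is $1$-generic.

To say that $H$ is minimal means that $H=\prod_{i\in I}H_i$, where the
Dieudonn\'e module of $H_i$ is generated by vectors $e_{i,n}$ $(n\in\Z)$ with
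\[
pe_{i,n}=e_{i,n+h_i},\qquad Fe_{i,n}=e_{i,n+d_i},\qquad\gcd(d_i,h_i)=1.
\]
The slope of $H_i$ is $\lambda_i=d_i/h_i$. Its endomorphism ring is
$W(\F_{q_i})[\Pi]$, where $q_i=p^{h_i}$ and $\Pi e_{i,n}=e_{i,n+1}$. Let
$I_\lambda$ be the set of indices of slope $\lambda$. For $a,b\in I_\lambda$,
let $E_{ab}$ be the endomorphism that sends $e_{b,n}$ to $e_{a,n}$ and kills the
other factors. We regard $\Aut(H)$ as the automorphism group of the Dieudonn\'e
module, and we denote by $\cE$ the endomorphism algebra of the isocrystal.

Fix an isomorphism $\bG_{\xb}\simeq H_{\xb}$, called the \emph{marking}. For
every test trait $O$, it places the $e_{i,n}$ in $M_{\Kb}$. We put
$L=M_{\Kb}[1/p]$.

\subsection{} For $y\in\R^I$, give $e_{i,n}$ the degree $n/h_i+y_i$. Let
$L_y^{\geq r}$ be the lattice spanned by the $e_{i,n}$ of degree at least $r$,
and put $M_y^{\geq r}=L_y^{\geq r}\cap M_{\Ob}[1/p]$. These are free
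$W(\Ob)$-modules, and they admit a common adapted basis, defined over a finite
extension of $O^{\pf}$. Indeed, every lattice of $L$ is reached from some
$p^{-a}M_{\Kb}$ by steps $L'\supset L''\supset pL'$, and a flag of subspaces
over $\Kb$ extends to a flag of direct summands over $\Ob$.

We identify the graded pieces of degrees $r$ and $r+1$ by means of $p$, and we
sum over $r\in\R/\Z$. This gives a graded $\Kb$-vector space $\gr_yL$ with basis
$(e_{i,n})_{i\in I,\,n\in\Z/h_i}$, and a graded $\Ob$-lattice $\gr_yM$ in it.

An endomorphism of $L$ has \emph{depth at least $r$} at $y$ if it maps each
$L_y^{\geq r'}$ into $L_y^{\geq r'+r}$. It is \emph{integral} if it preserves
$M_{\Ob}[1/p]$. An endomorphism of $\gr_yL$ is \emph{integral} if it preserves
$\gr_yM$. Using an adapted basis, we can lift any integral endomorphism of degree
$r$ of $\gr_yL$ to an integral endomorphism of $L$ of depth at least $r$. After
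enlarging $O$, this lift is defined over $O^{\pf}$.

For $S\subset I$, let $\pi_S$ be the projector on the factors indexed by $S$.
Let $\Theta_y(S)$ be the valuation of $\bigwedge_{i\in S,\,n\in\Z/h_i}e_{i,n}$
with respect to the exterior power of $\gr_yM$. We call $y$ \emph{simple} if all
the graded pieces of $\gr_yL$ have dimension at most one. In that case let
$\theta_y(i,n)$ be the valuation of $e_{i,n}$ with respect to $\gr_yM$. Then
$\Theta_y(S)$ is the sum of the $\theta_y(i,n)$ with $i\in S$.

\subsection{}\label{axis} An \emph{axis} is a line
$y(t)=(y_i-t\lambda_i)_{i\in I}$, $t\in\R$, where $y$ lies in the box
$C=\prod_i(0,1/h_i)$. For $y\in C$ we have $L_y^{\geq0}=M_{\Kb}$. We shall use
two facts.

(a) The operator $F$ maps the filtrations $L^{\geq r}$ and $M^{\geq r}$ at
$y(t)$ onto those at $y(t+1)$.

(b) For a map from the part of slope $\lambda$ to the part of slope $\lambda'$,
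the depth at $y(t)$ is an affine function of $t$ with derivative
$\lambda-\lambda'$.

In particular, the depth filtration of $\cE$ does not depend on $t$. It depends
only on the differences $y_a-y_b$ with $\lambda_a=\lambda_b$: the depth of
$\Pi^nE_{ab}$ is $n/h_a+y_a-y_b$.

\begin{lemma}\label{lemma-contact}
Fix a test trait, an axis and a subset $S\subset I$.

\emph{(i)} If $\pi_S$ is integral on $\gr_{y(t)}L$ for all $t$, then
$\Theta_{y(t)}(S)=0$ for all $t$.

\emph{(ii)} Assume that $\emptyset\neq S\neq I$, and that
$\lambda_i\leq\lambda_j$ whenever $i\in S$ and $j\notin S$. Then $\pi_S$ is not
integral on $\gr_{y(t)}L$ for some $t$.
\end{lemma}

\begin{proof}
(i) For $t'$ close to $t$, $\gr_{y(t')}M$ is the graded module of
$\gr_{y(t)}M$ for a filtration by direct summands that are stable under
$\pi_S$. As $\pi_S$ is integral, the summands that it cuts out at $t$ and at
$t'$ have the same determinant. So $\Theta_{y(t)}(S)$ is constant in $t$. On the
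other hand, \ref{axis}(a) gives $\Theta_{y(t+1)}(S)=p\,\Theta_{y(t)}(S)$.

(ii) Suppose the contrary, so that $\Theta_y(S)=0$. Put $h_S=\sum_{i\in S}h_i$,
$d_S=\sum_{i\in S}d_i$, and $\phi=p^{-d_S}\bigwedge^{h_S}F$. By the assumption
on $S$, $\phi$ does not lower the degree of any exterior product of vectors
$e_{i,n}$. So it preserves the filtration of $\bigwedge^{h_S}M_{\Ob}[1/p]$ by
free lattices that $y$ defines. It also fixes
$\bigwedge_{i\in S,\,0\leq n<h_i}e_{i,n}$ up to sign. Since $\Theta_y(S)=0$, the
class of this vector in the graded module is integral, and nonzero modulo the
maximal ideal of $\Ob$. Hence on the closed fibre $\phi$ preserves a lattice and
is not topologically nilpotent. The sum of the $h_S$ smallest slopes of $G$ is
therefore $d_S$. The two Newton polygons then meet at $(h_S,d_S)$, contrary to
our assumption.
\end{proof}

\begin{lemma}\label{lemma-conj}
Put $\Lambda=\Kb[[s]]^{\pf}$. Let $u$ be an automorphism of $M_\Lambda[1/p]$
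that equals $1$ at $s=0$ and preserves the filtration at $y(t_0)$.

\emph{(i)} There is a unique automorphism $g$ with $g=1$ at $s=0$ and
$uF=gFg^{-1}$.

\emph{(ii)} If $u-1$ has depth at least $r>0$ at $y(t_0)$, then so has $g-1$.

\emph{(iii)} Write $u=u^+u^0u^-$, where $u^+-1$ raises the slopes, $u^0$
preserves them, and $u^--1$ lowers them. For $t_0-1<t<t_0$, $g$ preserves the
filtration at $y(t)$. It induces on $\gr_{y(t)}$ a slope-preserving automorphism
$\bar g$, and $u^0F\bar g=\bar gF$ on the graded module of each isoclinic part.
\end{lemma}

\begin{proof}
Uniqueness holds because every automorphism commuting with $F$ lies in $\cE$.

Assume first that $Y=u-1$ has depth at least $r>0$. We solve $X-FXF^{-1}=Y$
block by block, with $X$ of depth at least $r$ and $X=0$ at $s=0$. On the blocks
that raise the slope, take $X=\sum_{n\geq0}F^nYF^{-n}$. On those that lower it,
take $X=-\sum_{n<0}F^nYF^{-n}$. Both series converge by \ref{axis}. On the
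remaining blocks, conjugation by $F$ preserves the depth, and we use Hensel's
lemma. Then $(1+X)^{-1}uF(1+X)=u'F$, where $u'-1$ has depth at least $2r$. By
iteration we get $g$, and (ii).

In general, Gaussian elimination gives the factorization in (iii), with three
factors that preserve the filtration at $y(t_0)$ and equal $1$ at $s=0$. Put
$a=F^{-1}u^-F$. Then $a(uF)a^{-1}=au^+u^0F$. By \ref{axis}, both $a-1$ and
$u^+-1$ have positive depth at $y(t)$. The equation $u^0F\bar g=\bar gF$ is
\'etale, so it has a solution with $\bar g=1$ at $s=0$. Lift it to a filtered
slope-preserving automorphism $g^0$ with $g^0=1$ at $s=0$. Then
$(g^0)^{-1}a(uF)a^{-1}g^0=u'F$, where $u'-1$ has positive depth at $y(t)$. By
the first case, $u'F=g'Fg'^{-1}$, where $g'-1$ has positive depth at $y(t)$.
Take $g=a^{-1}g^0g'$.
\end{proof}

\subsection{}\label{pert-min} Let $Y$ be an integral endomorphism of depth at
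least $0$ at $y(t_0)$, defined over $O^{\pf}$. Put $A=O[[s]]$ and $u=1+[s]Y$,
and let $g$ be as in \ref{lemma-conj}. Assume that $y(t)\in C$ for some
$t\in(t_0-1,t_0)$. By \ref{axis}(a), we can always achieve this by translating
$t_0$ by an integer and conjugating $Y$ by a power of $F$.

Then $g$ is an automorphism of $M_\Lambda$. By \eqref{eq-int}, $(M_A,uF)$ is a
Dieudonn\'e module. By \ref{rem-family}, it is an admissible family. Let
$f:R\to A^{1/p^j}$ and $w$ be given by \ref{prop-approx}, for a large $N$. At a
point of $C$, $g^{-1}wg-1$ has depth at least $N-1$. So \ref{lemma-conj} gives
$wuF=g_NFg_N^{-1}$, with $g_N\equiv g\bmod p^{N-1}$ and $g_N=1$ at $s=0$. By
uniqueness, the vectors $g_Ne_{i,n}$ are the pull-back of the marking under $f$.
This has two consequences.

(a) For every $\tau\in\Aut(\Omega/\Kb\cdot K_A)$, we have
$g^{-1}\tau(g)\in\Gamma_H$. Indeed, this holds for every $g_N$, and $\Gamma_H$
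is closed.

(b) Let $\mathtt v$ be a discrete valuation of $K_A$ that dominates $A$ and
extends the valuation of $O$. Extend it to $\Kb_A$. By means of $f$, it gives a
new test trait, after completion and extension of the residue field. Let
$t\in(t_0-1,t_0)$ be such that $y(t)$ is simple, and write
$\bar ge_{i,n}=\eta_{i,n}e_{i,n}$. For $N$ large, $g_N$ preserves the filtration
at $y(t)$ and induces $\bar g$. So the invariants of the new trait are
$\theta_{y(t)}(i,n)+\mathtt v(\eta_{i,n})$.

\subsection{} For $r>0$, let $\gr^r\Gamma_H\subset\gr^r\cE$ be the group of
classes of the elements $\gamma-1$ of depth at least $r$, with
$\gamma\in\Gamma_H$. The sum of these groups is stable under commutators. The
trace on $L$, taken modulo $p$, is a perfect pairing
$\gr^r\cE\times\gr^{-r}\cE\to\F_p$.

\begin{prop}\label{prop-integral}
Fix an axis and $r>0$. If $\psi\in\gr^{-r}\cE$ is orthogonal to $\gr^r\Gamma_H$,
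then $\psi$ is integral on $\gr_{y(t_0)}L$, for every test trait and every
$t_0$.
\end{prop}

\begin{proof}
The assertion is invariant under $t_0\mapsto t_0+1$. Lift $\psi$ to $\cE$, and
apply \ref{pert-min} to an integral $Y$ of depth at least $r$ at $y(t_0)$. By
\ref{lemma-conj}(ii), $X=g-1$ has depth at least $r$, and
$X-FXF^{-1}-[s]Y$ has depth at least $2r$. So $z=\tr(\psi X)$ satisfies, modulo
$p$,
\[
z-\sigma z\equiv[s]\tr(\psi Y),\qquad
\tau z-z\equiv\tr\bigl(\psi(g^{-1}\tau(g)-1)\bigr)\equiv0,
\]
for all $\tau$ as in \ref{pert-min}(a). By \ref{lemma-AS}, the class of
$\tr(\psi Y)$ modulo $p$ lies in $\Ob$. The endomorphism of degree $r$ that $Y$
induces on $\gr_{y(t_0)}M$ is arbitrary. Hence $\psi$ is integral.
\end{proof}

\begin{defn}
Fix a test trait, and an axis such that $y_a\neq y_b$ for distinct indices $a,b$
of equal slope. The basis vectors in a graded piece $U$ of $\gr_{y(t_0)}L$ then
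have distinct slopes, and we order them by increasing slope. A pair
$(i,j)\in I^2$ is a \emph{link}, with \emph{origin} $i$ and \emph{end} $j$, if
there are $t_0$ and $U$ with the following two properties:

(a) $U$ has two consecutive basis vectors $e_{i,n_i}$ and $e_{j,n_j}$, in this
order;

(b) the projector of $U$ on the basis vectors of slope at most $\lambda_i$ is
not integral.
\end{defn}

On such an axis, $y(t)$ is simple for all $t$ outside a discrete set.

\begin{prop}\label{prop-link}
Let $(i,j)$ be a link.

\emph{(i)} There is $\gamma\in\Gamma_H$ such that the components of
$\chi(\gamma)$ at $\lambda_i$ and at $\lambda_j$ are generators, and the other
components are $1$.

\emph{(ii)} There are a simple point of the axis and test traits $O_\mu$, for
all large integers $\mu$, whose invariants at this point have the form
\[
\theta(a,n)=\theta_0(a,n)+\mu\,\kappa(a,n).
\]
Here $\theta_0$ and $\kappa$ do not depend on $\mu$, and $\kappa(a,\cdot)=0$ for
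$a\neq i,j$. The function $\kappa(i,\cdot)$ is negative and injective on
$\Z/h_i$. The function $\kappa(j,\cdot)$ is positive and injective on $\Z/h_j$.
\end{prop}

\begin{proof}
Let $\pi_l$ be the projector of $U$ on its first $l$ basis vectors, and let
$\pi_{l_0}$ be the projector in the definition. Choose an integral endomorphism
$Y$ of $U$ of rank one such that the numbers $c_l=\tr(\pi_lY)$ are distinct and
$c_{l_0}\notin\Ob$. This is possible: the last condition defines a nonempty open
set for the valuation topology, and such a set is Zariski dense among the
endomorphisms of rank one. Extend $Y$ by zero on the other graded pieces, lift
it, and apply \ref{pert-min}. We enlarge $O$ so that all $c_l$ lie in $K$.

The leading principal minors of $u$ on $U$ are $\Delta_l=1+c_ls$. So $u^0$
multiplies the $l$-th basis vector of $U$ by $\Delta_l/\Delta_{l-1}$, and it is
trivial on the other graded pieces. Put $\varpi=s+c_{l_0}^{-1}$, so that
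$A=O[[\varpi]]$. Then $\Delta_{l_0}$ has order $1$ at $\varpi$, and the other
$\Delta_l$ have order $0$. Write $u^0e_{a,n}=\zeta_{a,n}e_{a,n}$ on the graded
module. The order of $\zeta_{a,n}$ at $\varpi$ is $1$ for $(i,n_i)$, it is $-1$
for $(j,n_j)$, and it is $0$ otherwise.

By \ref{lemma-conj}(iii), we have $\eta_{a,n}=\zeta_{a,n}\,\eta_{a,n-d_a}^p$.
Hence
\[
\eta_{a,n}^{1-q_a}=\prod_{b=0}^{h_a-1}\zeta_{a,n-bd_a}^{p^b}.
\]
Put $\kappa(a,n)=\ord_\varpi\eta_{a,n}$. It vanishes for $a\neq i,j$, and
\[
\kappa(i,n_i+bd_i)=\frac{-p^b}{q_i-1}\quad(0\leq b<h_i),\qquad
\kappa(j,n_j+bd_j)=\frac{p^b}{q_j-1}\quad(0\leq b<h_j).
\]
For (i), apply \ref{pert-min}(a) to an element $\tau$ that lifts a generator of
the tame inertia group of $\Kb\cdot K_A$ at $\varpi$. For (ii), apply
\ref{pert-min}(b) to the valuation
$\sum a_n\varpi^n\mapsto\min_n(\mathtt v(a_n)+n\mu)$. For $l\neq l_0$ and $\mu$
large, its value on $\Delta_l=(1-c_l/c_{l_0})+c_l\varpi$ does not depend on
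$\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm-stream}}

\subsection{}\label{offsets} Fix numbers $y^0_\lambda\in(0,1/h_\lambda)$ that,
together with $1$, are linearly independent over $\Q$. By \emph{offsets} we mean
real numbers $\eps_i$ $(i\in I)$ that are sufficiently small in terms of $H$ and
$y^0$, and such that $1$, the $y_\lambda^0$ and the $\eps_i$ are linearly
independent over $\Q$.

Given offsets, we consider only the axes with $y_i=y'_{\lambda_i}+\eps_i$ for
some $y'$. They all define the same filtration of $\cE$, which we call
\emph{fine}. The axis with $y'=y^0$ is the \emph{generic axis}. On it, linear
independence implies that every graded piece has dimension at most $2$.

The \emph{coarse} filtration of $\cE$ is the one for which $\Pi^nE_{ab}$ has
depth $n/h_a$. It is invariant under conjugation by $\Aut(H)$. Since the offsets
are small, a monomial of greater coarse depth than another also has greater fine
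depth.

\begin{lemma}\label{lemma-links}
Fix offsets and a test trait, and consider the links of all the above axes.

\emph{(i)} If $\lambda<\lambda'$ are consecutive slopes of $H$, there is a link
from $I_\lambda$ to $I_{\lambda'}$.

\emph{(ii)} Every index of smallest slope is an origin, and every index of
largest slope is an end. For any other slope $\lambda$, some $j\in I_\lambda$ is
both an origin and an end.
\end{lemma}

\begin{proof}
We first show that a link $(a,b)$ of the generic axis can be refined to a chain
of links from $a$ to $b$ that passes through all the intermediate slopes. Let
$e_{a,n}$ and $e_{b,n'}$ be the two vectors of the link, and let $r_0$ be their
common degree at $y(t_0)$. Let $\lambda$ be a slope with
$\lambda_a<\lambda<\lambda_b$. A vector with index $j\in I_\lambda$ has degree
$r_0$ at $y(t_0)$ exactly when
\[
y'_\lambda+\eps_j\equiv r_0+t_0\lambda\mod\tfrac1{h_\lambda}\Z.
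\]
The right side is a rational number plus a rational convex combination of $y_a$
and $y_b$. Only finitely many such expressions occur modulo $1/h_\lambda$, and
they are irrational when the offsets are set to zero. For small offsets, they
therefore stay at a fixed positive distance from $\frac1{h_\lambda}\Z$. So we
can move $y'_\lambda$ continuously from $y^0_\lambda$, with $y$ staying in $C$,
until the congruence holds for some $j$. We stop at the first such moment. We do
this for each intermediate slope.

On the new axis, the piece $U$ of degree $r_0$ at $t_0$ has one basis vector for
each slope from $\lambda_a$ to $\lambda_b$. No degree has moved across $r_0$. So
the old two-dimensional piece, with its lattice, is a subquotient of $U$. Hence
no coordinate projector of $U$ that separates $e_{a,n}$ from $e_{b,n'}$ is
integral. Any two consecutive basis vectors of $U$ thus form a link, as claimed.

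For each $S$ as in \ref{lemma-contact}(ii), the generic axis has a link from $S$
to $I\setminus S$. For (i), take for $S$ the set of indices of slope at most
$\lambda$, and refine. For the first sentence of (ii), take $S=\{j\}$ or
$S=I\setminus\{j\}$.

For the second sentence, let $S$ consist of the indices of slope less than
$\lambda$, and of those indices in $I_\lambda$ that are not origins on the
generic axis. A link $(a,b)$ of the generic axis from $S$ to $I\setminus S$ has
$\lambda_a<\lambda$. If $\lambda_b=\lambda$, take $j=b$. If $\lambda_b>\lambda$,
refine the link.
\end{proof}

\begin{prop}\label{prop-roots}
Let $\lambda$ be a slope with $m_\lambda\geq2$. Put $h=h_\lambda$ and $q=p^h$.

\emph{(i)} The reduction of $\Gamma_H$ modulo $\Pi$ contains
$\SL_{m_\lambda}(\F_q)$, embedded in the factor of slope $\lambda$.

\emph{(ii)} Let $n\geq1$. For the coarse filtration, $\gr^{n/h}\Gamma_H$
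contains $X\Pi^n$ for every $X\in\mathrm M_{m_\lambda}(\F_q)$ of trace zero. If
$h\nmid n$, it contains $X\Pi^n$ for every $X$.
\end{prop}

\begin{proof}
Write $I_\lambda=\{1,\dots,l\}$. Choose offsets with $\eps_1>\dots>\eps_l$, such
that $\eps_1-\eps_l$ exceeds every other difference of offsets.

Let $1\leq a<b\leq l$ and $n\geq0$. Then $\F_q\Pi^nE_{ab}$ is a whole graded
piece of the fine filtration, of positive depth. Its dual is
$\F_q\Pi^{-n}E_{ba}$. If a nonzero element of the dual is integral at a simple
point, then $\theta(b,n'-n)\geq\theta(a,n')$ for all $n'$. If $b$ is an origin,
or if $a$ is an end, this inequality fails for the traits $O_\mu$ of
\ref{prop-link}(ii) with $\mu$ large. In these two cases, \ref{prop-integral}
gives $\F_q\Pi^nE_{ab}\subset\gr\Gamma_H$.

By \ref{lemma-links}(ii), this applies either to $(1,l)$, or to both $(1,j)$ and
$(j,l)$ for some $1<j<l$. In the second case we take commutators. In both cases,
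for every $c\in\F_q$, the group $\Gamma_H$ contains an element
\[
1+[c]E_{1l}\Pi^n+(\text{terms of fine depth greater than }n/h+\eps_1-\eps_l).
\]
By the choice of the offsets, the remaining terms have coarse depth greater than
$n/h$.

The marking was arbitrary. So the same statement about the coarse filtration
holds for all conjugates of $cE_{1l}\Pi^n$ under $\GL_l(\F_q)$. These conjugates
are the elements $c\,v\otimes\varsigma(\xi)\,\Pi^n$, where $v$ is a vector,
$\xi$ is a linear form with $\xi(v)=0$, and $\varsigma$ is the automorphism of
$\F_q$ induced by conjugation by $\Pi^n$.

For $n=0$ we get all transvections, which proves (i). For $n\geq1$, the span of
the matrices $c\,v\otimes\varsigma(\xi)$ contains all the off-diagonal matrices.
Taking $v=(1,\zeta)$ and $\xi=(\zeta,-1)$ in two coordinates $a,b$, we see that
it also contains $\F_q\cdot(\varsigma(\zeta)E_{aa}-\zeta E_{bb})$ for all
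$\zeta\in\F_q$. Since $\varsigma\neq1$ when $h\nmid n$, this proves (ii).
\end{proof}

\begin{prop}\label{prop-wild}
The group $\Gamma_H$ contains every element of $\Aut(H)^1$ that is congruent to
$1$ modulo $\Pi$.
\end{prop}

\begin{proof}
Let $r>0$ be rational, and let $\psi\in\gr^{-r}\cE$ be orthogonal to
$\gr^r\Gamma_H$, for the coarse filtration. By \ref{prop-roots}, $\psi$ is
diagonal, with entries $\psi_i$ $(i\in I)$. Choose any offsets. An element of
fine depth at least $r$ has coarse depth at least $r$, and its two leading terms
have the same diagonal. So $\psi$ is also orthogonal to $\gr^r\Gamma_H$ for the
fine filtration. By \ref{prop-integral}, it is integral at every point of our
axes, for every test trait.

Suppose that $r\notin\Z$. If $m_{\lambda_i}\geq2$, then $\psi_i=0$ by
\ref{prop-roots}(ii). If $m_{\lambda_i}=1$, then $i$ belongs to a link by
\ref{lemma-links}. Were $\psi_i$ nonzero, we would have
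$\theta(i,n-rh_i)\geq\theta(i,n)$ for all $n\in\Z/h_i$, at every simple point
and for every test trait. Summing over $n$, we would get equality throughout.
This contradicts the injectivity in \ref{prop-link}(ii). Hence $\psi=0$, that
is, $\gr^r\Gamma_H=\gr^r\cE$.

Suppose that $r\in\Z$, and write $\psi_i=p^{-r}c_i$ with $c_i\in\F_{q_i}$. If
$h_i>1$, the previous case shows that $\gr\Gamma_H$ contains
$\F_{q_i}\Pi E_{ii}$ and $\Pi^{rh_i-1}E_{ii}$. Their commutators give
$p^rcE_{ii}$ for every $c\in\F_{q_i}$ of trace zero over $\F_p$. Hence
$c_i\in\F_p$ for all $i$. By \ref{prop-roots}(ii), $c_i$ depends only on
$\lambda_i$.

Let $S$ be a level set of the function $i\mapsto c_i$. On $\gr_{y(t)}L$, the
projector $\pi_S$ is a polynomial in $\psi$ with coefficients in $\F_p$, so it
is integral. By \ref{lemma-contact}(i), $\Theta_{y(t)}(S)=0$ for every test
trait. By \ref{prop-link}(ii), $S$ cannot contain exactly one member of a link.
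Now \ref{lemma-links}(i) shows that all the $c_i$ are equal. So $\gr^r\Gamma_H$
contains all the elements of trace zero of $\gr^r\cE$.

Finally, if $X$ has coarse depth at least $r\in\Z_{>0}$, then
$\det(1+X)\equiv1+\tr X\bmod p^{r+1}$. Thus the closed subgroup $\Gamma_H$ of
$\Aut(H)^1$ has the same graded pieces of positive depth as $\Aut(H)^1$. The
proposition follows by successive approximation.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-stream}} By \ref{lemma-det},
\ref{prop-roots}(i) and \ref{prop-wild}, we have
\[
\Aut(H)^1\cap\Ker\chi\subset\Gamma_H\subset\Aut(H)^1.
\]
Put $Q=\bigl(\prod_\lambda\F_{p^{h_\lambda}}^\times\bigr)/\chi(\Gamma_H)$. By
\ref{lemma-links}(i) and \ref{prop-link}(i), the factors of two consecutive
slopes have the same image in $Q$. So $Q$ is a quotient of each factor. It is
therefore cyclic, of order dividing
$\gcd_\lambda(p^{h_\lambda}-1)=p^\delta-1$. The group $\chi(\Aut(H)^1)$ is the
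kernel of the product of the norms to $\F_p^\times$. Hence
$\Aut(H)^1/\Gamma_H$ is the subgroup of index $p-1$ of $Q$. This proves (ii).

It remains to lift an element $\gamma\in\GL_{m_\lambda}(\mathcal O_\lambda)$ to
$\Gamma_H$. By \ref{prop-link}(i), we may assume that its determinant modulo
$\Pi$ is $1$. Its reduced norm then lies in $1+p\Z_p$. Choose another slope
$\lambda'$. The norm maps $1+pW(\F_{p^{h_{\lambda'}}})$ onto $1+p\Z_p$, so we
can cancel this reduced norm by an element congruent to $1$ modulo $p$ in the
factor of slope $\lambda'$. We obtain an element of $\Aut(H)^1\cap\Ker\chi$
whose component at $\lambda$ is $\gamma$. This proves (i). \qed

\end{document}
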